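# Model Checking Probabilistic Operator Precedence Automata against Complementary Automata and Full POTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that probabilistic model checking needs no deterministic, separated or unambiguous specification. Arbitrary nondeterministic Büchi automata for a property and for its complement suffice. For probabilistic operator precedence automata (pOPA), almost-sure satisfaction is then decidable in polynomial time once the support chain's states are known. The quantitative problem reduces to a polynomial system of quasi-polynomial size. Under the Exponential Time Hypothesis, quasi-polynomial time is necessary even for a fixed finite Markov chain.

Consequently, every logic that is closed under negation and has an exponential translation into nondeterministic automata admits qualitative model checking in EXPTIME and quantitative model checking in $\mathrm{EXP}^{\mathrm{PosSLP}}$. This covers fixpoint logics over nested words and the whole of Precedence Oriented Temporal Logic (POTL). For POTL, both bounds are optimal.

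## 1 Introduction

Recursive probabilistic programs over finite data are modelled by probabilistic pushdown automata, and their requirements are often context-free. Pontiggia, Bartocci and Chiari [PBC] introduced pOPA for such programs. For LTL and for a future fragment POTLf$\chi$ of POTL, they proved that qualitative model checking is EXPTIME-complete and that quantitative model checking is in EXPSPACE. Their algorithm requires a *separated* operator precedence Büchi automaton (ωOPBA). The known construction loses this property once past or hierarchical operators are admitted, and they leave full POTL open.

*Motivating Example.* The stack-inspection requirement that procedure B is called only while A is active is naturally written with a past operator:
$$\square\big(\mathbf{call}\wedge \mathrm B\implies \top\ \mathcal S^d_\chi\ (\mathbf{call}\wedge \mathrm A)\big).$$
This formula is outside POTLf$\chi$. Both it and its negation have nondeterministic ωOPBA of exponential size, but determinizing them costs a second exponential. We use the two automata as they are.

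*Our approach.* In each bottom component of the support chain we compute a *decisive loop*. For almost every run, acceptance is settled once this loop has been traversed. This solves the qualitative problem and reduces the quantitative one to a Boolean function on finite derivation trees.

The two automata supply certificates for both values of this function. A theorem from communication complexity then shows that it has a linear representation of quasi-polynomial dimension. We construct this representation and integrate it against the distribution of the pOPA.

*Complexity.* Table 1 lists the bounds. PosSLP asks whether an arithmetic circuit computes a positive integer. It lies in the counting hierarchy [ABKM], so $\mathrm{EXP}^{\mathrm{PosSLP}}\subseteq\mathrm{EXPSPACE}$. Oracle queries may be exponentially long.

**Table 1.** Model checking probabilistic pushdown systems.

| Specification | Qualitative | Quantitative | Reference |
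|---|---|---|---|
| LTL, POTLf$\chi$ | EXPTIME-complete | EXPSPACE | [EY12, PBC] |
| CaRet | 2-EXPTIME | 2-EXPSPACE | [WGK] |
| Complete separated ωOPBA | PSPACE | PSPACE | [PBC] |
| Any complementary pair | PSPACE; P given the support chain's states | quasi-polynomial space | Theorem 3.10 |
| Any exponentially translatable formalism | EXPTIME | $\mathrm{EXP}^{\mathrm{PosSLP}}$ | Theorem 3.11 |
| Full POTL | EXPTIME-complete | $\mathrm{EXP}^{\mathrm{PosSLP}}$-complete | Theorem 3.11 |

*Related Work.* The support chain goes back to [EKM, EY12]. Winkler, Gehnen and Katoen [WGK] treat visibly pushdown specifications by determinization. For finite Markov chains, determinization has been avoided through separated automata [CSS], unambiguous automata [BKKMW], and a construction specific to alternating automata [BRV]. To our knowledge, the bounds for arbitrary complementary pairs are new even for finite chains.

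We use Jecker's bound on chains of idempotent Boolean matrices [Jec] and the protocol of Aho, Ullman and Yannakakis [AUY]. Our construction of the linear representation adapts the learning of multiplicity automata [BBBKV, MW]. The numerical part builds on Newton's method for monotone systems [EY09, EKL], and its long steps between critical scales are in the spirit of [VY].

*Contribution.* For complementary pairs we give (a) a polynomial qualitative algorithm and (b) a quasi-polynomial quantitative reduction, with a nearly matching conditional lower bound. From these we derive (c) single-exponential algorithms for a whole class of logics, and (d) the exact complexity of both problems for full POTL.

*Organization.* Section 2 fixes the model. Section 3 presents the algorithms and the main theorems, and Section 4 concludes. The appendix contains a numerical lemma and the hardness proof for POTL.

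## 2 Background

### 2.1 Pushdown Chains and Monitors

We work in a setting that contains both operator precedence and visibly pushdown models.

A *pushdown chain* $\mathcal A$ has finitely many states and stack symbols. A *semi-configuration* $c=(u,\alpha)$ consists of a state and a top symbol, and carries a rational distribution over finitely many *moves*. A move enters a new state and either pushes a symbol, replaces the top symbol (a *shift*), or pops it. The bottom symbol $\bot$ is never changed. A *run* is an infinite sequence of moves of positive probability from $c_0=(u_0,\bot)$.

A *monitor* is a nondeterministic Büchi automaton with its own stack that reads the moves of $\mathcal A$. It pushes one symbol on a push move, pops and inspects one symbol on a pop move, and ignores its stack on a shift. Thus it is a Büchi visibly pushdown automaton over the alphabet of moves.

A pOPA is a pushdown chain that chooses the kind of its move by the precedence relation between the letter on top of the stack and the label of its state. Its *trace* lists the labels at which it pushes or shifts. An ωOPBA over the same precedence matrix, reading the trace of a run, makes the same kinds of move in the same order as the run. This is ensured by the side condition on pop transitions in [PBC, Section 3]. Hence an ωOPBA is a monitor.

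The probabilistic visibly pushdown automata of [WGK] and their specifications fit in the same way, with returns on the empty stack treated as shifts.

**Definition 2.1.** Monitors $\mathcal B^0,\mathcal B^1$ form a *complementary pair* if every run $w$ of $\mathcal A$ is accepted by exactly one of them. The index $\nu(w)\in\{0,1\}$ of that monitor is the *verdict* of $w$.

We regard the pair as one monitor with state set $Q=Q^0\uplus Q^1$, and call $i$ the *side* of a state in $Q^i$. Let $N\ge2$ bound the number of its states and the number of its stack symbols.

### 2.2 The Support Chain

The *weight* $p(\cdot)$ of a finite sequence of moves is the product of their probabilities. A *return path* from $c$ to $v$ starts at $c$ and ends with the move that pops the initial top cell, entering state $v$. Let $[c\mid v]$ be the total weight of these paths, and put
$$[c{\uparrow}]=1-\sum_v[c\mid v].$$
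We call $c$ *pending* if $[c{\uparrow}]>0$. This is decidable in PSPACE [EKM, EY09].

A *block* is a shift, a push, or a push followed by a return path. Every run factors uniquely into blocks so that the pushes forming blocks on their own are never matched. Conversely, every infinite sequence of consecutive blocks from $c_0$ is a run with that factorization.

The factorization begins with a given sequence $\sigma$ ending at $c$ exactly when the run starts with $\sigma$ and never pops the resulting top cell. This has probability $p(\sigma)[c{\uparrow}]$.

The blocks therefore form a Markov chain, the *support chain*, on the finite set $\mathcal C$ of pending semi-configurations reachable from $c_0$. We keep parallel edges distinct. Each block $b$ from $c$ to $c'$ is an edge of probability $p(b)[c'{\uparrow}]/[c{\uparrow}]>0$. From now on, a *path* is a path of blocks in this chain.

Return paths from $c$ to $v$ correspond bijectively to derivation trees of sort $T_{c,v}$ in the following grammar. Paths from $c_0$ to $c\in\mathcal C$ correspond to trees of sort $Y_c$. Here $m$ is a move from $c=(u,\alpha)$.
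$$
\begin{array}{lll}
T_{c,v}\to m & & m\text{ a pop entering }v,\\
T_{c,v}\to m\,T_{c',v} & & m\text{ a shift to }c',\\
T_{c,v}\to m\,T_{c',v'}\,T_{(v',\alpha),v} & & m\text{ a push to }c',\\
Y_{c'}\to Y_c\,m & & m\text{ a shift or push to }c',\\
Y_{(v',\alpha)}\to Y_c\,m\,T_{c',v'} & & m\text{ a push to }c',\\
Y_{c_0}\to\varepsilon.
\end{array}
$$
We delete sorts that have no tree. A rule $g$ has weight $p_g=p(m)$, and the last rule has weight 1.

Annotating this grammar with states of one or two monitors, and with flags for visits to final states, gives a grammar of polynomial size. The start vertex $c_0$ may be replaced by any other. So we can decide in polynomial time whether some path between given vertices takes the monitors between given states, through a final state if required. The emptiness algorithm also returns a witness, as a derivation DAG of polynomial size. We call this *pushdown reachability*.

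### 2.3 Real Arithmetic

We use two published facts.

**Fact 2.2** ([Ren, BPR]). Consider first-order formulas over the reals of size $s$, with bounded degree and a bounded number of quantifier alternations. Sentences of this kind are decidable in space $\mathrm{poly}(s)$. A nonzero real number defined by such a formula has absolute value at least $2^{-2^{\mathrm{poly}(s)}}$.

The second assertion follows from the degree and coefficient bounds for quantifier elimination, together with Cauchy's root bound.

**Fact 2.3** ([ABKM]). An algorithm that uses unit-cost arithmetic and comparisons on rationals can be simulated, with polynomial overhead, by a Turing machine with a PosSLP oracle.

## 3 Model Checking against Complementary Automata

**Definition 3.1 (Problem statement).** Given $\mathcal A$ and a complementary pair, let $\pi=P(\nu=1)$. The *qualitative* problem asks whether $\pi=1$. The *quantitative* problem asks whether $\pi\ge\varrho$ for a given rational $\varrho$.

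In Sections 3.1 and 3.2 we assume that the pending semi-configurations are known.

### 3.1 Qualitative Model Checking

The *profile* $\mu(x)$ of a finite path $x$ is a Boolean matrix indexed by $Q\times\{0,1\}$. It relates $(q,i)$ to $(q',i')$ if the monitor can read $x$ from $q$ to $q'$, with $i'=1$ exactly when $i=1$ or a final state is entered on the way.

A block never inspects the stack below it, so $\mu(xy)=\mu(x)\mu(y)$. Moreover, cutting a run into paths and replacing each nonempty factor by another with the same endpoints and profile preserves the verdict.

For an $n\times n$ Boolean matrix, the power with exponent $n^2\,n!$ is idempotent. We write $x^\sharp$ for this power of a loop $x$, with $n=2N$. Its profile is computable in polynomial time by repeated squaring.

**Fact 3.2** ([Jec]). A sequence of distinct idempotent $n\times n$ Boolean matrices with $E_iE_{i+1}=E_{i+1}E_i=E_{i+1}$ has length at most $(n^2+n+2)/2$.

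Let $K$ be a bottom strongly connected component (BSCC) of the support chain. Fix $c_K\in K$, and let $\Omega$ be the set of loops at $c_K$, including the empty one.

**Definition 3.3.** A nonempty loop $e\in\Omega$ is *decisive* if $\nu(\sigma w)=\nu(\sigma e^\omega)$ for every path $\sigma$ from $c_0$ to $c_K$ and every $w\in(e\,\Omega)^\omega$.

For example, take independent fair letters $a,b$ and the property that $a$ occurs finitely often. The loop $a$ is decisive, and $b$ is not.

**Lemma 3.4.** The profile of a decisive loop $e_K$ can be computed in polynomial time.

*Proof.* We maintain the profile of a nonempty loop $e$ for which $\mu(e)$ is idempotent. We start with the $\sharp$-power of any nonempty loop.

The loop $e$ fails to be decisive if and only if there are states $q,q',r$ and loops $x,y\in\Omega$ such that:

1. $q$ and $q'$ lie on different sides, and one path $\sigma$ from $c_0$ to $c_K$ leads from initial states to both;
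2. $e^\omega$ is accepted from $q$;
3. $ex$ leads from $q'$ to $r$, and $ey$ leads from $r$ to $r$ through a final state.

Indeed, these conditions give
$$\nu(\sigma e^\omega)\ne\nu\big(\sigma\,ex\,(ey)^\omega\big).\tag{1}$$
Conversely, suppose that $\sigma e^\omega$ and $\sigma\,ex_1ex_2\cdots$ have different verdicts. Take accepting computations on both, and let $q,q'$ be their states after $\sigma$. In the second computation, some state $r$ occurs after infinitely many of the factors $ex_i$. Two such occurrences with a final state between them give $x$ and $y$.

Given $\mu(e)$, the three conditions can be tested by pushdown reachability. If they hold, we evaluate $\mu(x)$ and $\mu(y)$ bottom-up on the witness DAGs.

We claim that $(exe)^\sharp$ or $(eye)^\sharp$ has a profile different from $\mu(e)$. Otherwise, writing $\approx$ for equality of verdicts, we would have
$$
\sigma\,ex(ey)^\omega\approx\sigma(exe)(eye)^\omega\approx\sigma(exe)\,e^\omega\approx\sigma(exe)(exe)^\omega\approx\sigma e^\omega .
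$$
The first step uses $\mu(ee)=\mu(e)$. The second uses $\mu((eye)^\sharp)=\mu(e)$, and the last two use $\mu((exe)^\sharp)=\mu(e)$. This contradicts (1).

Replace $e$ by a loop $e'\in\{(exe)^\sharp,(eye)^\sharp\}$ with $\mu(e')\neq\mu(e)$. Then $\mu(e')$ is idempotent and $\mu(e)\mu(e')=\mu(e')\mu(e)=\mu(e')$. By Fact 3.2 there are $O(N^2)$ replacements. ∎

For each $c\in\mathcal C$, fix a path from $c$ to some $c_K$, taking the empty path when $c=c_K$. Let $w_c$ be this path followed by $e_K^\omega$. The set $Z_c\subseteq Q$ of states from which $w_c$ is accepted is computable from the profiles in polynomial time. For a path $\sigma$ from $c_0$ to $c$, define
$$f(\sigma)=\nu(\sigma w_c).$$
Thus $f(\sigma)=i$ if and only if $\sigma$ leads from an initial state into $Z_c\cap Q^i$.

**Proposition 3.5.** Let $\sigma_k$ consist of the first $k$ blocks of a random run $w$.

1. Almost surely, $f(\sigma_k)=\nu(w)$ for all large $k$.
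2. $P(\nu=i)>0$ if and only if $f(\sigma)=i$ for some path $\sigma$ from $c_0$ to some $c_K$.

*Proof.* Almost surely, $w$ enters a BSCC $K$ and traverses $e=e_K$ infinitely often. So $w\in\sigma(e\,\Omega)^\omega$ for some $\sigma$. If $\sigma_k$ extends $\sigma e$ and ends at $c$, then $\sigma_kw_c$ also lies in $\sigma(e\,\Omega)^\omega$. Both runs have verdict $\nu(\sigma e^\omega)$, which proves (1).

Since $w$ visits $c_K$ infinitely often, (1) also gives the forward direction of (2). For the converse, the prefix $\sigma e$ has positive probability. Almost every run with this prefix lies in $\sigma(e\,\Omega)^\omega$, and hence has verdict $f(\sigma)$. ∎

The condition in (2) for $i=0$ is a pushdown reachability question. This completes the qualitative algorithm.

### 3.2 Quantitative Model Checking

By Proposition 3.5 and bounded convergence,
$$\pi=\lim_{k\to\infty}\mathbb E\,f(\sigma_k).\tag{2}$$
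We cannot compute these expectations by counting computations of the monitors, since a path may have many. Instead we express $f$ linearly, allowing negative coefficients.

#### 3.2.1 A Linear Representation

For a tree $t$ of sort $Y_c$, let $\mathrm{St}(t)$ be the set of states reachable from initial states by reading $t$. For a tree of sort $T_{c,v}$, let $\mathrm{St}(t)$ be the set of triples $(q,\gamma,q')$ such that the monitor can read $t$ from $q$, with $\gamma$ on top of its stack, and end in $q'$. The side of such a triple is that of $q$. These sets are computed by a nondeterministic bottom-up tree automaton with at most $N^3$ states per sort.

A *context* $\kappa$ is a tree of some sort $Y_c$ with one hole. Let $\mathrm{St}(\kappa)$ be the set of states at the hole from which the tree automaton can reach $Z_c$ at the root. Complementarity gives the following property for every tree $t$ that fits the hole:
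$$\mathrm{St}(t)\cap\mathrm{St}(\kappa)\text{ is nonempty, and all its elements have side }f(\kappa[t]).\tag{3}$$

A *test* on a sort is either the constant function 1 or a function $t\mapsto f(\kappa[t])$. Let $D$ be the largest dimension of the real span of the tests on a sort.

**Lemma 3.6.** $D\le N^{O(\log N)}$. If one of the two monitors is unambiguous, then $D\le N^3+1$.

*Proof.* Fix a sort and consider the matrix with entries $f(\kappa[t])$. By (3), the rectangles
$$\{t:s\in\mathrm{St}(t)\}\times\{\kappa:s\in\mathrm{St}(\kappa)\}$$
are monochromatic and cover it. A Boolean matrix covered by $n$ monochromatic rectangles has deterministic communication complexity $O(\log^2 n)$ [AUY], and hence rank $2^{O(\log^2n)}$. Here $n\le N^3$.

If $\mathcal B^i$ has at most one accepting computation on each run, the rectangles of side $i$ are disjoint. Every test then lies in the span of 1 and the $N^3$ indicator functions of their row sets. ∎

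**Lemma 3.7.** In time $\mathrm{poly}(|\mathcal A|,N,D)$ one can compute, for each sort $X$, a list of $d_X\le D$ tests beginning with the constant 1. Writing $h(t)\in\{0,1\}^{d_X}$ for the vector of their values, the following hold.

1. The vectors $h(t)$ span $\mathbb R^{d_X}$.
2. Each rule $g$ has a rational multilinear map $\beta_g$ with $h(g(t_1,\dots,t_r))=\beta_g(h(t_1),\dots,h(t_r))$.
3. Each sort $Y_c$ has a linear form $\ell_c$ with $\ell_c(h(t))=f(t)$.

The maps $\beta_g$ and $\ell_c$ are computed as well.

*Proof.* We store trees and contexts only through their sets $\mathrm{St}$. By (3), this suffices to evaluate tests. It also suffices to compose trees and contexts.

For each sort we maintain a list of tests and equally many *sample* trees, whose vectors $h$ form a basis. Initially we take the test 1 and one sample. If $f$ takes both values on $Y_c$, which pushdown reachability decides, we instead start that sort with the tests $1,f$ and a sample of each value. This ensures (1) and (3).

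Define $\beta_g$ as the unique multilinear map that satisfies (2) when all arguments are samples. Its coefficients have $\mathrm{poly}(D)$ bits, because they come from inverses of $0/1$ matrices. The first coordinate of $\beta_g$ is the product of the first coordinates of its arguments, since this holds on the bases.

*Saturation.* For every state $s$ of the tree automaton we build a set $P_s$ of trees $t$ with $s\in\mathrm{St}(t)$ and linearly independent vectors $h(t)$. These sets are initially empty.

For each transition $g(s_1,\dots,s_r)\to s$ and all $t_i\in P_{s_i}$, we check (2) for $t=g(t_1,\dots,t_r)$. If it holds, we add $t$ to $P_s$ whenever $h(t)$ is outside the span of $h(P_s)$. We repeat until nothing changes or a check fails.

*A failed check.* We treat $r=2$. The unary case is the same with one argument, and nullary checks cannot fail. Write $h(t_1)=\sum_j a_jh(r_j)$ and $h(t_2)=\sum_k b_kh(r'_k)$ in terms of samples. Some test $\tau$ satisfies
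$$\tau(g(t_1,t_2))\ne\sum_{j,k}a_jb_k\,\tau(g(r_j,r'_k)).$$
Hence either
$$\tau(g(t_1,t_2))\ne\sum_ja_j\,\tau(g(r_j,t_2)),$$
or, for some $j$,
$$\tau(g(r_j,t_2))\ne\sum_kb_k\,\tau(g(r_j,r_k')).$$
In the first case we add the test $\tau(g(\cdot,t_2))$ and the sample $t_1$. In the second we add $\tau(g(r_j,\cdot))$ and $t_2$. The displayed inequality shows that the enlarged matrix of test values is invertible. We then recompute the maps $\beta_g$ and restart the saturation. This happens at most $D$ times per sort.

*Correctness.* Suppose that the saturation ends without failure. Define $\hat h(t)$ by evaluating the maps $\beta_g$ bottom-up on $t$. By induction and multilinearity, $\hat h(t)$ lies in the span of $h(P_s)$ whenever $s\in\mathrm{St}(t)$. Its first coordinate is 1, so it is an affine combination of $h(P_s)$.

Consider the coordinate given by a context $\kappa$, and choose $s\in\mathrm{St}(t)\cap\mathrm{St}(\kappa)$. By (3), this coordinate equals the side of $s$ for $t$ and for every tree in $P_s$. An affine combination preserves that value. Thus $\hat h(t)=h(t)$ for all $t$, which is (2). ∎

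Give $\mathbb R^{d_X}$ the norm $\|\cdot\|_X$ whose unit ball is the convex hull of the vectors $\pm h(t)$. By Lemma 3.7(2), every $\beta_g$ has multilinear norm at most 1. The unit ball lies in $[-1,1]^{d_X}$ and contains a basis of $0/1$ vectors. So this norm is within a factor $2^{\mathrm{poly}(D)}$ of the Euclidean norm.

#### 3.2.2 The Equation System

For a sort $X=T_{c,v}$, put
$$\mathbf x_X=\sum_t p(t)\,h(t),$$
summing over the trees of sort $X$. The series converges absolutely, and its first coordinate is $[c\mid v]$.

Let $\mathbf y^{(k)}_c=\sum p(\sigma)h(\sigma)$, summing over the paths of $k$ blocks from $c_0$ to $c$. The rules for the sorts $Y_c$ give $\mathbf y^{(k+1)}=\Psi\,\mathbf y^{(k)}$. Here $\Psi$ is the sum of the maps $p_g\beta_g(\cdot)$ and $p_g\beta_g(\cdot,\mathbf x_X)$, so its entries are affine in $\mathbf x$.

Equivalently, each block $b$ from $c$ to $c'$ contributes to $\Psi$ a map of norm at most $p(b)$. For fixed $c$ we have $\sum_bp(b)[c'{\uparrow}]=[c{\uparrow}]$. Therefore $\Psi$ has norm at most 1 with respect to $\sum_c[c{\uparrow}]\,\|\mathbf y_c\|_{Y_c}$.

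Since $\mathbb E f(\sigma_k)=\sum_c[c{\uparrow}]\,\ell_c(\mathbf y_c^{(k)})$, Abel summation of (2) yields
$$
\pi=\lim_{\theta\uparrow1}\Phi(\theta),\qquad
\Phi(\theta)=(1-\theta)\sum_{c\in\mathcal C}[c{\uparrow}]\;\ell_c\Big(\big((I-\theta\Psi)^{-1}\mathbf y^{(0)}\big)_c\Big).\tag{4}
$$

**Proposition 3.8.** The function $\Phi$ and the number $\pi$ are defined by formulas as in Fact 2.2, computable in time $\mathrm{poly}(|\mathcal A|,N,D)$.

*Proof.* By (4), it suffices to define $\mathbf x$. Its natural equations have coefficients of both signs, so we pass to the second moments
$$W_X=\sum_tp(t)\,h(t)h(t)^{\mathsf T}.$$
The first column of $W_X$ is $\mathbf x_X$. View $\beta_g$ as a matrix on the tensor product of its arguments. Then
$$W_X=\sum_{g:\,X\to X_1\cdots X_r}p_g\,\beta_g\,(W_{X_1}\otimes\dots\otimes W_{X_r})\,\beta_g^{\mathsf T},\qquad r\le2.$$
The right-hand side is monotone on positive semidefinite matrices in the Loewner order. Its iterates from zero are the sums over trees of bounded height, and they converge to $W$. Hence $W$ is the least positive semidefinite solution. This description, and the limit in (4), use a bounded number of quantifier alternations. ∎

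#### 3.2.3 Deciding the Threshold with PosSLP

The next lemma is proved in Appendix A.1.

**Lemma 3.9.** Given $k$ and the maps $\beta_g$, one can compute $\mathbf x$ within $2^{-2^k}$ using $2^{\mathrm{poly}(|\mathcal A|)}\,\mathrm{poly}(D,k)$ arithmetic operations and comparisons.

Below, $k_1,k_2,k_3$ are polynomials in $|\mathcal A|$, $N$, $D$ and the length of $\varrho$.

By Fact 2.2 and Proposition 3.8, there is $\epsilon=2^{-2^{k_1}}$ such that $\pi=\varrho$ or $|\pi-\varrho|>4\epsilon$. Consider the supremum of those $\zeta\in(0,1)$ for which $|\Phi-\pi|\le\epsilon$ throughout $[1-\zeta,1)$. It is positive, and it is definable with bounded alternation, with $\epsilon$ given by repeated squaring. So $\theta=1-2^{-2^{k_2}}$ satisfies $|\Phi(\theta)-\pi|\le\epsilon$.

Fact 2.2 also bounds the numbers $[c{\uparrow}]$ from below. Together with the norm bound on $\Psi$, this shows that $(I-\theta\Psi)^{-1}$ has at most doubly exponential Euclidean norm. Thus an approximation of $\mathbf x$ within $2^{-2^{k_3}}$ gives a value $\tilde\Phi$ within $\epsilon$ of $\Phi(\theta)$. Finally,
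$$\pi\ge\varrho\iff\tilde\Phi\ge\varrho-2\epsilon.$$
By Lemma 3.9 and Fact 2.3, this test can be carried out with a PosSLP oracle.

### 3.3 Complexity

**Theorem 3.10.** Let $\mathcal A$ be a pOPA, or any pushdown chain, with a complementary pair of size $N$. Let $\varrho$ be rational.

1. Given the pending semi-configurations, $\pi=1$ is decidable in time $\mathrm{poly}(|\mathcal A|,N)$. In particular, the qualitative problem is in PSPACE.
2. The inequality $\pi\ge\varrho$ is decidable in space $\mathrm{poly}(|\mathcal A|,|\varrho|)\,N^{O(\log N)}$, and in polynomial space if one monitor is unambiguous. With a PosSLP oracle, it is decidable in time $2^{\mathrm{poly}(|\mathcal A|)}\,\mathrm{poly}(|\varrho|)\,N^{O(\log N)}$.
3. If $\mathcal A$ has no pop moves, as for a finite Markov chain, then $\pi$ is computable in time $\mathrm{poly}(|\mathcal A|)\,N^{O(\log N)}$. Unless the Exponential Time Hypothesis fails, the quantitative problem cannot be solved in time $N^{o(\log N/\log\log N)}$, even for one fixed such $\mathcal A$.

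*Proof.* Item 1 is Section 3.1. Item 2 follows from Lemma 3.6, Proposition 3.8, Fact 2.2 and Section 3.2.3.

Without pop moves there are no sorts $T_{c,v}$, and every $[c{\uparrow}]$ equals 1. Then $\Psi$ is rational, and the limit in (4) is computable in polynomial time by linear algebra over $\mathbb Q(\theta)$.

For the lower bound, let $\mathcal A$ generate independent fair bits. Take a 3-CNF formula with $n$ clauses and at most $3n$ variables. Put $b=\lceil\sqrt{n\log n}\,\rceil$ and $a=\lceil n/b\rceil$, and split the clauses into $a$ groups of at most $b$. For a set $J$ of groups, let $L_J$ say that the first bits, read as an assignment, violate a clause in every group of $J$.

A monitor for $L_J$ guesses one clause per group and checks that it is violated. It needs $O(nb^a)$ states. A monitor for the complement guesses a group in $J$ and a satisfying assignment to its variables. It needs $O(na2^{3b})$ states. Thus $N=2^{O(\sqrt{n\log n})}$.

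By inclusion–exclusion, the fraction of satisfying assignments is
$$\sum_J(-1)^{|J|}P(L_J).$$
Each $P(L_J)$ is found by $O(n)$ threshold queries. An algorithm with the stated running time would therefore decide satisfiability in time $2^{o(n)}$. This contradicts the hypothesis, by the sparsification lemma [IPZ]. ∎

A complete separated ωOPBA forms a complementary pair with the copy obtained by complementing its set of initial states. So item 1 extends the qualitative result of [PBC] for automata.

Call a specification formalism *exponentially translatable* if, from $\varphi$ and $\mathcal A$, one can construct monitors for $\varphi$ and for its complement in time $2^{\mathrm{poly}(|\varphi|+|\mathcal A|)}$. Published translations give the following examples:

- full POTL, applying [CMPP, Theorem 5.6] to $\varphi$ and $\neg\varphi$;
- nondeterministic ωOPBA, viewed as monitors and complemented as in [AM];
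- over visibly pushdown alphabets, CaRet [AEM], NWTL [AAB+] and VLDL [WZ];
- two-way parity alternating jump automata, and the equivalent fixpoint calculus with past operators [Boz].

**Theorem 3.11.** For every exponentially translatable formalism, qualitative model checking of pushdown chains is in EXPTIME, and quantitative model checking is in $\mathrm{EXP}^{\mathrm{PosSLP}}$.

For pOPA and full POTL, the qualitative problem is EXPTIME-complete and the quantitative problem is $\mathrm{EXP}^{\mathrm{PosSLP}}$-complete. The latter is hard already for POTLf$\chi$ and $\varrho=1/2$.

*Proof.* If $N$ is singly exponential, then so is $N^{O(\log N)}$. The pending semi-configurations are computable in exponential time. The upper bounds therefore follow from Theorem 3.10.

Qualitative model checking is EXPTIME-hard for POTLf$\chi$ by [PBC]. Quantitative hardness is proved in Appendix A.2. ∎

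## 4 Conclusion

Nondeterministic automata for a property and its complement are enough for probabilistic model checking of pushdown systems. This determines the complexity of both problems for full POTL, and gives the same upper bounds for fixpoint logics without any analysis of their tableaux.

Some questions remain. Our PosSLP algorithm is exponential in $|\mathcal A|$, which is harmless for Theorem 3.11 but may be avoidable. The exponents in Theorem 3.10(3) differ by a factor $\log\log N$. Finally, our polynomial-space quantitative bound needs both a complement and unambiguity. It therefore does not cover an unambiguous automaton given alone, or a separated automaton that is ambiguous inside closed supports.

## References

- [AAB+] R. Alur, M. Arenas, P. Barceló, K. Etessami, N. Immerman, L. Libkin. First-order and temporal logics for nested words. *LMCS*, 2008.
- [ABKM] E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen, P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.*, 2009.
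- [AEM] R. Alur, K. Etessami, P. Madhusudan. A temporal logic of nested calls and returns. *TACAS*, 2004.
- [AM] R. Alur, P. Madhusudan. Visibly pushdown languages. *STOC*, 2004.
- [AUY] A. Aho, J. Ullman, M. Yannakakis. On notions of information transfer in VLSI circuits. *STOC*, 1983.
- [BBBKV] A. Beimel, F. Bergadano, N. Bshouty, E. Kushilevitz, S. Varricchio. Learning functions represented as multiplicity automata. *J. ACM*, 2000.
- [BKKMW] C. Baier, S. Kiefer, J. Klein, D. Müller, J. Worrell. Markov chains and unambiguous automata. *JCSS*, 2023.
- [Boz] L. Bozzelli. Alternating automata and a temporal fixpoint calculus for visibly pushdown languages. *CONCUR*, 2007.
- [BPR] S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. *J. ACM*, 1996.
- [BRV] D. Bustan, S. Rubin, M. Vardi. Verifying ω-regular properties of Markov chains. *CAV*, 2004.
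- [CMPP] M. Chiari, D. Mandrioli, F. Pontiggia, M. Pradella. A model checker for operator precedence languages. *ACM TOPLAS*, 2023.
- [CSS] J.-M. Couvreur, N. Saheb, G. Sutre. An optimal automata approach to LTL model checking of probabilistic systems. *LPAR*, 2003.
- [EKL] J. Esparza, S. Kiefer, M. Luttenberger. Computing the least fixed point of positive polynomial systems. *SIAM J. Comput.*, 2010.
- [EKM] J. Esparza, A. Kučera, R. Mayr. Model checking probabilistic pushdown automata. *LICS*, 2004.
- [EY09] K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM*, 2009.
- [EY12] K. Etessami, M. Yannakakis. Model checking of recursive probabilistic systems. *ACM TOCL*, 2012.
- [IPZ] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *JCSS*, 2001.
- [Jec] I. Jecker. A Ramsey theorem for finite monoids. *STACS*, 2021. arXiv:2101.05895.
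- [MW] I. Marušić, J. Worrell. Complexity of equivalence and learning for multiplicity tree automata. *JMLR*, 2015.
- [PBC] F. Pontiggia, E. Bartocci, M. Chiari. Model checking probabilistic operator precedence automata. *ACM TOCL*, 2026. arXiv:2404.03515.
- [Ren] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, I–III. *J. Symbolic Comput.*, 1992.
- [SP] M. Suilen, G. A. Pérez. The complete computational complexity of discounted robust Markov decision processes. arXiv:2612.22698, 2026.
- [VY] S. Vavasis, Y. Ye. A primal-dual interior point method whose running time depends only on the constraint matrix. *Math. Program.*, 1996.
- [WGK] T. Winkler, C. Gehnen, J.-P. Katoen. Model checking temporal properties of recursive probabilistic programs. *LMCS*, 2023.
- [WZ] A. Weinert, M. Zimmermann. Visibly linear dynamic logic. *Theor. Comput. Sci.*, 2018.

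## A Appendix: Omitted Proofs

### A.1 Proof of Lemma 3.9

Newton's method alone is insufficient, because near a singular solution it gains only one bit per step. We deform the system and follow its solution, jumping over the scales at which that solution is nearly linear.

Let $n$ be the number of sorts $T_{c,v}$. We process the strongly connected components of their dependency graph bottom-up. Fix a component $\mathcal S$. Until the final paragraph on precision, we assume exact values for the lower components.

The equations for $\mathcal S$ have the form
$$x=a+Lx+B(x,x)$$
in dimension $d\le nD$. Here $a$, $L$ and the symmetric bilinear map $B$ collect the rules with zero, one and two children in $\mathcal S$.

A bar denotes first coordinates. These satisfy a scalar system $\bar x=\bar a+\bar L\bar x+\bar B(\bar x,\bar x)$ with nonnegative coefficients. Write $|x|$ for the vector of norms $\|x_X\|_X$. Since each $\beta_g$ has norm at most 1,
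$$|a|\le\bar a,\qquad|Lx|\le\bar L|x|,\qquad|B(x,x')|\le\bar B(|x|,|x'|).\tag{5}$$

For $\delta\in[0,1]$, define $x(\delta)$ by multiplying the weight of each tree by $1-\delta^2$ for every node in $\mathcal S$ that has no child in $\mathcal S$. Then $x(1)=0$, the desired vector is $x(0)$, and $x(\delta)$ is a zero of
$$G(x,\delta)=x-(1-\delta^2)a-Lx-B(x,x).$$
Comparing the series term by term gives
$$|x(\delta')-x(\delta)|\le\bar x(\delta')-\bar x(\delta)\qquad(\delta'\le\delta).\tag{6}$$
Put $M(x)=I-L-2B(x,\cdot)$ and $M_\delta=M(x(\delta))$. Unmarked norms are Euclidean.

**Claim 1.** There is a computable $C\ge2d$, with $\log C\le2^{\mathrm{poly}(|\mathcal A|)}+\mathrm{poly}(D)$, that bounds $\|a\|$, $\|L\|$, $\|B\|$ and $\|x(\delta)\|$, and such that
$$\|M_\delta^{-1}\|\le C/\delta,\qquad\|x(\delta)-x(\delta')\|\le C|\delta-\delta'|$$
for $0<\delta\le\frac12$ and $0\le\delta'\le\frac12$.

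*Proof.* Let $J_\delta=\bar L+2\bar B(\bar x(\delta),\cdot)$. This matrix is irreducible, or is the $1\times1$ zero matrix. Every sort has a tree of height at most $n$. Hence $\bar a\neq0$, and the nonzero entries of $\bar a$, $\bar B$ and $J_\delta$ are at least some $b\le1$ with $\log(1/b)\le2^{\mathrm{poly}(|\mathcal A|)}$.

The vector $y=\bar x(0)-\bar x(\delta)$ is positive and satisfies
$$y=J_\delta y+\delta^2\bar a+\bar B(y,y).$$
Iterating this identity and using irreducibility shows that $R_\delta=\sum_jJ_\delta^j$ is finite. So $y=R_\delta(\delta^2\bar a+\bar B(y,y))$.

Let $r$ be the largest entry of $R_\delta$. Since $R_\delta\ge J_\delta^iR_\delta J_\delta^j$ for all $i,j$, every entry is at least $b^{2n}r$. If $\bar B\ne0$, the smallest entry $m$ of $y$ satisfies
$$m\ge b^{2n+1}r(\delta^2+m^2)\ge2b^{2n+1}r\,\delta m.$$
If $\bar B=0$, then $\bar x(0)=R_\delta\bar a$ gives $1\ge b^{2n+1}r$. In both cases $r\le b^{-2n-1}/\delta$. By (5), the Neumann series of $M_\delta^{-1}$ is dominated by $R_\delta$, which gives the first bound.

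For $0<\delta'<\delta$, the vector $\Delta=\bar x(\delta')-\bar x(\delta)$ satisfies $\Delta\le(\delta^2-\delta'^2)\bar a+J_{\delta'}\Delta$. Hence $\Delta\le(\delta^2-\delta'^2)R_{\delta'}\bar a$. With (6), this gives the Lipschitz bound for $\delta'\ge\delta/2$. Summing over subintervals and using continuity at 0 gives the general case. Changing norms costs a factor $n\,2^{\mathrm{poly}(D)}$. ∎

Measure the error of a point $z$ at parameter $\delta$ by $t=C^2\|z-x(\delta)\|/\delta$. A Newton step for $G(\cdot,\delta)$ replaces $e=x(\delta)-z$ by $M(z)^{-1}B(e,e)$. For $t\le\frac14$ we therefore have $\|M(z)^{-1}\|\le2C/\delta$, and the new error satisfies
$$t'\le2t^2.\tag{7}$$

**Claim 2 (halving).** For $0<\delta\le1$, starting at $x(\delta)$, $O(\log C)$ Newton steps for the parameter $\delta'=\delta/2$ reach $t\le\frac18$. The iterates $z_j$ satisfy $\|z_j\|\le C$ and $\|M(z_j)^{-1}\|\le C/\delta'$.

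*Proof.* Put $\rho_j=-G(z_j,\delta')$, $\Delta_j=z_{j+1}-z_j$ and $e_j=x(\delta')-z_j$. Newton's method gives
$$\Delta_j=M(z_j)^{-1}\rho_j,\qquad\rho_{j+1}=B(\Delta_j,\Delta_j),\qquad e_{j+1}=M(z_j)^{-1}B(e_j,e_j),$$
with $\rho_0=(\delta^2-\delta'^2)a$. The first coordinates obey the same identities, with $R^{(j)}=(I-\bar L-2\bar B(\bar z_j,\cdot))^{-1}$ in place of $M(z_j)^{-1}$. By (5), (6) and induction,
$$|z_j|\le\bar z_j\le\bar x(\delta'),\qquad|\rho_j|\le\bar\rho_j,\qquad|e_j|\le\bar e_j,$$
and $M(z_j)^{-1}$ is dominated by $R^{(j)}\le R_{\delta'}$. This gives the two norm bounds.

We finish with the cone-vector argument of [EKL]. The vector $w=R_{\delta'}\mathbf 1$ satisfies $J_{\delta'}w\le w$, which implies $R^{(j)}\bar B(\bar e_j,w)\le w/2$. Thus $\bar e_j\le\lambda w$ implies $\bar e_{j+1}\le\lambda w/2$. The entries of $w$ are within a factor $b^{-2n}$ of each other, and $\|\bar e_0\|\le C\delta$. Hence $\|e_j\|\le C^{O(1)}\delta\,2^{-j}$. ∎

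For $0<\delta\le\frac12$, define the tangent and a measure of curvature by
$$v=-2\delta M_\delta^{-1}a,\qquad\gamma=a-B(v,v),\qquad\eta=\delta\,\|M_\delta^{-1}\gamma\|.$$
Note that $\|v\|\le2C^2$.

**Claim 3 (jumping).** If $0<\delta'\le\delta$ and $48C^5\eta\le(\delta'/\delta)^2$, then $x(\delta)+(\delta'-\delta)v$ has error $t<\frac18$ at $\delta'$.

*Proof.* For $s\in[\delta',\delta]$, put $e(s)=x(\delta)+(s-\delta)v-x(s)$. Expanding $G$ at $x(\delta)$ and at $x(s)$ gives
$$M_se(s)-B(e(s),e(s))=(s-\delta)^2\gamma.$$
Claim 1 gives $\|M_s^{-1}M_\delta\|\le3C^3\delta/s$. So $t(s)=C^2\|e(s)\|/s$ satisfies
$$t(s)\le t(s)^2+3C^5\eta\,\delta^2/s^2\le t(s)^2+\tfrac1{16}.$$
This excludes $t(s)=\frac18$. The claim follows because $t$ is continuous and $t(\delta)=0$. ∎

Let $\omega(\delta)$ be the maximum of $\min(\sigma/\delta,\delta/\sigma)$ over the nonzero singular values $\sigma$ of $M_0$. Put $\omega(\delta)=0$ if there are none.

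**Claim 4.** $\eta\le C^{O(1)}\omega(\delta)$.

*Proof.* Put $y=x(\delta)-x(0)$. Then $\|y\|\le C\delta$, and
$$M_0y=B(y,y)-\delta^2a,\qquad M_\delta=M_0-2B(y,\cdot).$$
It follows that $M_\delta y=-M_0y+\delta M_\delta v$. Thus the vector $r=\delta v-y$ equals $M_\delta^{-1}M_0y$.

Split $y=y_++y_-$ along the right singular vectors of $M_0$ with singular values greater than $\delta$ and at most $\delta$, respectively. Since $\|M_0y_+\|\le\|M_0y\|\le C^{O(1)}\delta^2$, we obtain
$$\|y_+\|\le C^{O(1)}\delta\,\omega(\delta),\qquad\|M_0y_-\|\le C\delta^2\omega(\delta).$$
Also $\|M_\delta^{-1}M_0\|\le1+2C^3$ and $\|M_\delta^{-1}\|\le C/\delta$. Hence $\|r\|\le C^{O(1)}\delta\,\omega(\delta)$. Finally,
$$\delta^2M_\delta^{-1}\gamma=-r-M_\delta^{-1}B(r,\,y+\delta v),$$
so $\delta\eta\le C^{O(1)}\|r\|$. ∎

*The algorithm.* Put $\delta_*=2^{-2^k}$. Start at $\delta=1$ and halve once. While $\delta>\delta_*$, jump to $\delta'=\delta\,2^{-2^j}$, where $j\in\{0,\dots,k\}$ is the largest value allowed by Claim 3. If there is no such $j$, halve. After each round, refine the point by Newton steps. At the end, $\|x(\delta)-x(0)\|\le C\delta_*$.

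To count the rounds, put $\lambda=\log_2(1/\delta)$. Let $\xi$ be the distance from $\lambda$ to the nearest of the at most $d$ points $\log_2(1/\sigma)$, so that $\omega(\delta)=2^{-\xi}$. Every round increases $\lambda$ by at least 1. Hence $O(d\log C)$ rounds have $\xi=O(\log C)$.

By Claim 4, every other round either finishes or increases $\lambda$ by at least $\xi/8$. Such a round multiplies the distance from a nearest point behind by at least $9/8$, or the distance to a nearest point ahead by at most $7/8$, unless it passes that point. A round with $\xi\ge2^{k+3}$ finishes. So each of the at most $d+1$ intervals between these points contributes $O(k)$ further rounds. The total is $O(d(k+\log C))$.

*Precision.* Every parameter visited is at least $\delta_*^2$. The vectors $v$ and $M_\delta^{-1}\gamma$, the tangent point, and each Newton iterate are obtained by a bounded number of sums, products and matrix inversions. All norms involved, including those of the inverses, are $(C/\delta_*)^{O(1)}$. Thus, for a suitable $\Lambda=(C/\delta_*)^{O(1)}$, each such calculation amplifies an input error below $1/\Lambda$ by at most $\Lambda$.

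Suppose that $a$, $L$ and $B$ are known within $\epsilon=\Lambda^{-c\log C}$, where $c$ is a sufficiently large constant. We maintain $x(\delta)$ within $\Lambda^2\epsilon$ at the start of each round. A jump or a halving amplifies this error by $\Lambda^{O(\log C)}$, and so still reaches $t\le\frac17$. From there, (7) becomes $t'\le2t^2+C^2\Lambda\epsilon/\delta'$. After $O(\log\log(1/\epsilon))$ Newton steps the invariant is restored.

In the test of Claim 3 we use a rational $\hat\eta$, computed from the 1-norm, with
$$\eta\le\hat\eta\le C\eta+\delta_*^2/(100C^5).$$
This changes only the constants in the count of rounds.

We have $\log\log(1/\epsilon)=k+O(\log\log C)$. So the precision parameter $k$ grows by $O(\log\log C)$ from one component to those below it, and by $O(n\log\log C)$ overall. The number of operations is polynomial in $|\mathcal A|$, $D$, $k$ and $\log C$. ∎

### A.2 Hardness of Quantitative Model Checking

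We reduce an arbitrary language in $\mathrm{EXP}^{\mathrm{PosSLP}}$ to quantitative POTLf$\chi$ model checking with $\varrho=1/2$. The connection between recursive chains and PosSLP is due to [EY09]. Suilen and Pérez [SP] credit Meiburg with merging adaptive PosSLP queries into one. We need a succinct version of that step, so we include a proof.

Call a circuit *succinct* if its gates have names of polynomial length, and the type and predecessors of a gate are computable in polynomial time from its name and the input.

*Removing the oracle.* The usual computation tableau gives a succinct circuit that outputs $1$ on acceptance and $-1$ on rejection. It uses the constants $0,\frac12,1$, the operations $+,-,\times$, and sign gates. Boolean operations are simulated on $\{0,1\}$.

After each machine step, a universal subcircuit evaluates the program on the query tape. It computes each line as the sum, over all possible instructions, of the instruction's result times its $0/1$ selector. The oracle answer for an integer $y$ is $(1+\operatorname{sgn}(2y-1))/2$. Sign gates thus receive only odd integers. If there are $s\ge2$ gates, all values have magnitude at most $V=2^{2^s}$.

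Replace each sign gate by the following scaled Newton iteration, where $K_j=2^{2^j}$. Double the input, and apply
$$y\mapsto\tfrac12\,(y/K_j+K_j/y)\qquad\text{for }j=s,s-1,\dots,0.$$
This map is odd and sends $[1,K_{j+1}]$ into $[1,K_j]$. Then apply $y\mapsto\frac12(y+1/y)$ a further $3s$ times. For inputs with $\frac12\le|y|\le V+\frac12$, the result is within $\epsilon=2^{1-2^{3s}}$ of $\operatorname{sgn}y$.

An arithmetic gate amplifies errors below 1 by at most $3V$, and $(3V)^s\epsilon<\frac12$. By induction, every input to a sign gate, and the output, is within $\frac12$ of its exact value.

Now represent each value by a numerator and a denominator, and multiply the two at the output. Represent each resulting integer as a difference of two natural numbers. We obtain a succinct circuit over $0,1,+,\times$ with two gates $g^+,g^-$, such that the input is accepted if and only if $g^+\ge g^-$.

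*Counting trees.* Let $H$ be a bound on the number of gates, and copy all gates on levels $0,\dots,H$. On level 0, the constant 1 has value 1 and all other gates have value 0. Using the constants, write each gate on a higher level as $g_1g_2+g_3g_4$ over the preceding level. The values on level $H$ are correct.

The value of $g$ on level $H$ is the number of its *proof trees*. These are complete binary trees of height $H$ with root $g$. Each inner node chooses one of its two products, whose factors are its children, and each leaf has value 1.

Label a node by $r$ bits, with $r$ polynomial, that record:

- its *address*, consisting of its level and gate;
- its choice and the addresses of its children, all zero at a leaf;
- the values of all wires in a Boolean circuit that verifies these data.

Validity of a label is expressed by a Boolean formula of polynomial size. Each proof tree has exactly one valid labelling.

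*The pOPA.* Use the structural labels $\mathbf{call},\mathbf{stm},\mathbf{ret}$. Both $\mathbf{call}$ and $\mathbf{stm}$ yield precedence to $\mathbf{call}$, and are equal in precedence to $\mathbf{stm}$ and $\mathbf{ret}$. The label $\mathbf{ret}$ takes precedence over every label, so the side condition on pops holds trivially.

A procedure emits $\mathbf{call}$, followed by $r$ positions $\mathbf{stm}$ at which a proposition $\mathrm b$ holds independently with probability $\frac12$. With probability $\frac23$ it then emits $\mathbf{ret}$. Otherwise it calls itself, emits $\mathbf{stm}$, calls itself again, and emits $\mathbf{ret}$.

The main program emits one fixed $\mathbf{stm}$ and one $\mathbf{stm}$ carrying a fair bit. It then calls the procedure, and afterwards emits $\mathbf{stm}$ forever. The procedure terminates almost surely. It generates every labelled complete binary tree of height $H$ with the same probability $p>0$.

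*The formula.* Write $\mathsf X$ for the downward next operator $\bigcirc^d$. At a call, bit $i$ of its label is given by $\mathsf X^i\mathrm b$. The corresponding bits of its left and right children are given by
$$\mathsf X^{r+1+i}\,\mathrm b\qquad\text{and}\qquad\mathsf X^r\,\chi_F^d\,\mathsf X^{1+i}\,\mathrm b.$$
The node has children exactly when $\mathsf X^{r+1}\mathbf{call}$ holds.

So there is a formula $\mathit{ok}$ of polynomial size stating that the label is valid, that the node has children exactly when its level is positive, and that its children have the announced addresses. Let $\psi_g$ state that the address is $(H,g)$ and that
$$\neg\big(\top\ \mathcal U^d_\chi\ (\mathbf{call}\wedge\neg\mathit{ok})\big).$$
Downward summary paths from a call reach every call in its invocation and never leave that invocation. Hence $\psi_g$ holds at the first call exactly when the generated tree is a labelled proof tree of $g$. The formula
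$$\mathsf X\big((\mathrm b\wedge\mathsf X\psi_{g^+})\vee(\neg\mathrm b\wedge\neg\mathsf X\psi_{g^-})\big)$$
therefore holds with probability $\frac12+\frac p2\,(g^+-g^-)$. This is at least $\frac12$ if and only if the input is accepted. ∎
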